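\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper, left=2.7cm, right=2.7cm, top=3cm, bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\isdef}{\coloneqq}
\newcommand{\relto}{\,\|\,}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Shearer's inequality implies the exponential ergodicity of\\
positive-rate PCA and IPS with stationary Bernoulli measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

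\begin{document}

\maketitle

\begin{abstract}
Marcovici and Taati showed that a positive-rate probabilistic cellular automaton or
interacting particle system with a stationary Bernoulli measure is exponentially ergodic.
We derive both results from one elementary lemma, a form of Shearer's inequality, by
computing the probability that an update reads a given site.
The dynamics is not split into measure-preserving components, and in continuous time a
telescoping sum replaces both the estimate on the propagation of influence and the bootstrap.
The resulting bound depends on the number of sites observed rather than on their diameter.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a finite alphabet $\Sigma$, a dimension $d\geq 1$ and a finite \emph{neighbourhood}
$N\subseteq\ZZ^d$, and let $\varphi\colon\Sigma^N\times\Sigma\to[0,1]$ be a stochastic matrix,
called the \emph{local transition rule}.  To \emph{update} site $k$ of a configuration
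$x\in\Sigma^{\ZZ^d}$ is to replace $x_k$ with a sample from
$\varphi\big((x_{k+i})_{i\in N},\cdot\big)$.  In a \emph{probabilistic cellular automaton}
(PCA), all sites are updated at once, independently, at each integer time.

We write $\mu\Phi^t$ for the law at time $t$ of the system started from $\mu$, and $\mu_J$ for
the marginal of $\mu$ on a set $J$ of sites.  A measure $\lambda$ is \emph{stationary} if
$\lambda\Phi^t=\lambda$ for all $t$, and \emph{Bernoulli} if $\lambda=\bigotimes_{k\in\ZZ^d}q$
for a distribution $q$ on $\Sigma$.  The purpose of this note is to give a simpler proof of the
two ergodicity theorems of Marcovici and Taati~\cite[Theorems~1 and~2]{MT2026}.

\begin{theorem}[Exponential ergodicity in discrete time]
\label{thm:PCA}
If a PCA $\Phi$ has a strictly positive local transition rule and a stationary Bernoulli
measure $\lambda$, then there are $\alpha,\beta>0$ such that
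\begin{equation}
\label{eq:main}
    \norm[\big]{(\mu\Phi^t)_J-\lambda_J}_\TV \leq \alpha\,\ee^{-\beta t}\abs{J}^{1/2}
\end{equation}
for all initial measures $\mu$, all finite $J\subseteq\ZZ^d$ and all integers $t\geq 0$.
\end{theorem}

In an \emph{interacting particle system} (IPS), time is continuous, and each site is updated at
the ticks of its own Poisson clock.  The clocks are independent and have rate~$1$.

\begin{theorem}[Exponential ergodicity in continuous time]
\label{thm:IPS}
If an IPS $\Phi$ has a strictly positive local transition rule and a stationary Bernoulli
measure $\lambda$, then there are $\alpha,\beta>0$ such that~\eqref{eq:main} holds for all
initial measures $\mu$, all finite $J\subseteq\ZZ^d$ and all real $t\geq 0$.
\end{theorem}

In~\cite{MT2026}, the bound is $\alpha\ee^{-\beta t}n^{d/2}$, where the diameter $n$ of $J$ is
the side of a cube of $n^d$ sites containing~$J$.  Since $\abs{J}\leq n^d$, this follows
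from~\eqref{eq:main}.  Solving for $t$ also gives the logarithmic bound on mixing times.

\begin{corollary}[Mixing times]
In either setting, $(\mu\Phi^t)_J$ is within total variation distance $\varepsilon$ of
$\lambda_J$, for every $\mu$, as soon as
$t\geq\frac{1}{2\beta}\log\abs{J}+\frac{1}{\beta}\log(\alpha/\varepsilon)$.
\end{corollary}

These theorems have roots in two subjects.  In the study of noisy computation, Aharonov, Ben-Or,
Impagliazzo and Nisan~\cite{ABIN1996} used entropy to show that reversible circuits lose
information exponentially fast.  Cases of Theorem~\ref{thm:PCA} were proved by
Vasilyev~\cite{Vasilyev1978} for a class of PCA of permutive type, and by Taati~\cite{Taati2021},
following~\cite{MST2019}, for reversible cellular automata with noise.
In statistical mechanics, the analysis of relative entropy in nested boxes goes back to Holley
and Stroock~\cite{HS1977}.  Ram\'{\i}rez showed that, in one and two dimensions, a positive-rate
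spin system with a stationary product measure has no other stationary
measure~\cite{Ramirez2002}.  He also proved an analogue of Theorem~\ref{thm:IPS} for diffusions,
using hypercontractivity and truncation estimates~\cite{Ramirez2009}.

The only proofs of Theorems~\ref{thm:PCA} and~\ref{thm:IPS} known to us are those
in~\cite{MT2026}.  They split the dynamics into a noise and a remainder, show that both preserve
$\lambda$, and control the noise by strong data processing inequalities, proved separately for
synchronous and asynchronous updating.  In discrete time, a short iteration then concludes.  In
continuous time, an error proportional to the boundary of $J$ remains.  It is removed by a
concentration inequality for the region of influence and a bootstrap over many independent
copies of the initial pattern.

We keep three ingredients of~\cite{MT2026}: the relative entropy of finite regions, the
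description of the generator by asynchronous updating, and the coin that decides whether an
update ignores its neighbourhood.  The difference is that we apply the coin to the \emph{input}
of a step, by asking which sites have to be read.  The chain rule divides the relative entropy
among the sites, and each site passes on at most its share times the probability that it is read
(Lemma~\ref{lem:read}).  In a PCA, this probability is bounded away from~$1$, which proves
Theorem~\ref{thm:PCA}.  In an IPS, the same lemma bounds the entropy that enters a region by a
constant times the entropy it would gain if enlarged by one layer.  These increments telescope,
which proves Theorem~\ref{thm:IPS}.  Stationarity is used only for the dynamics as a whole.

Lemma~\ref{lem:read} is a variant of known inequalities.  It is Shearer's
inequality~\cite{CGFS1986} for relative entropy (see Madiman and Tetali~\cite{MadTet2010}),
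with the chain-rule proof usually attributed to Radhakrishnan, combined with data processing.
A similar combination is used for read-$k$ families by Gavinsky, Lovett, Saks and
Srinivasan~\cite{GLSS2015}, and comparing noise with erasures is a theme of Polyanskiy and
Wu~\cite{PW2017}.  Summing local estimates against exponential weights is also a standard device.
Our contribution is the way these tools are applied, in Propositions~\ref{prop:PCA}
and~\ref{prop:IPS}.

Section~\ref{sec:prelim} fixes the notation and lists the textbook facts we use.  The lemma is
proved in Section~\ref{sec:read}, and the two theorems in Sections~\ref{sec:PCA}
and~\ref{sec:IPS}.  The remarks are not needed for the proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Neighbourhoods and asynchronous updating}

Enlarging $N$ if necessary, we assume $0\in N$.  Let $\rho\isdef\abs{N}$, and let $r$ be an
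integer with $N\subseteq[-r,r]^d$.  We write $N(J)\isdef J+N$, and $N^m(J)$ for the $m$th
iterate, so that $\abs{N^m(J)}\leq\abs{J}(2rm+1)^d$.  Throughout, $J$ is finite and non-empty.

For a configuration $x$, let $U_J(x,\cdot)$ be the distribution of the pattern on $J$ after one
update at a uniformly chosen site of $J$.  The generator of the IPS maps the function
$x\mapsto\mathbf{1}\{x_J=w\}$ to $x\mapsto\abs{J}\big(U_J(x,w)-\mathbf{1}\{x_J=w\}\big)$.
The forward equation (see~\cite[Chapter~I]{Liggett1985}) therefore reads
\begin{equation}
\label{eq:forward}
    \frac{\dd}{\dd t}(\mu\Phi^t)_J = \abs{J}\big(\mu\Phi^t U_J-(\mu\Phi^t)_J\big) \;.
\end{equation}
In particular, $\lambda U_J=\lambda_J$ when $\lambda$ is stationary for the IPS.

\subsection{The coin}

From now on, $\varphi$ is strictly positive and $\lambda=\bigotimes_k q$ is stationary.
For both PCA and IPS, stationarity on $J=\{0\}$ gives $q(b)=\int\varphi(x_N,b)\,\lambda(\dd x)$,
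so $q$ is strictly positive.

Fix $\kappa\in(0,1)$ such that $\varphi(u,b)\geq\kappa q(b)$ for all $u$ and $b$.  Then
$\varphi(u,\cdot)=\kappa q+(1-\kappa)\psi(u,\cdot)$ for a stochastic matrix $\psi$.  An update
can thus be made by tossing a coin.  On \emph{heads}, which has probability $\kappa$, we sample
from $q$ without looking at the configuration.  On \emph{tails}, we read the neighbourhood and
sample from~$\psi$.

\subsection{Relative entropy}

For distributions $p,p'$ on a finite set, let
$D(p\relto p')\isdef\sum_w p(w)\log\big(p(w)/p'(w)\big)$, with natural logarithms.
We use the following facts (see~\cite{CT2006}).
\begin{itemize}
    \item $D(p\relto p')$ is non-negative and convex in $p$.
    \item \emph{Data processing:} $D(pK\relto p'K)\leq D(p\relto p')$ for every stochastic
        matrix $K$.
    \item \emph{Pinsker's inequality:} $\norm{p-p'}_\TV^2\leq\frac12 D(p\relto p')$.
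    \item The Shannon entropy $H$ obeys the \emph{chain rule}
        $H(X_1,\ldots,X_n)=\sum_i H(X_i\mid X_1,\ldots,X_{i-1})$, and conditioning on more
        variables does not increase it.
\end{itemize}
We abbreviate $D_S(\mu)\isdef D(\mu_S\relto\lambda_S)$ for finite $S\subseteq\ZZ^d$.  Since
$\lambda$ is a product measure, for $X\sim\mu$ we have
\begin{equation}
\label{eq:entropy}
    D_S(\mu) = -\sum_{i\in S}\EE\log q(X_i)-H(X_S) \;.
\end{equation}
Hence $D_S(\mu)\leq c\abs{S}$, where $c\isdef\max_b\log(1/q(b))$, and so
\begin{equation}
\label{eq:volume}
    D_{N^m(J)}(\mu) \leq c\abs{J}(2rm+1)^d
    \qquad\text{for all $\mu$ and all $m\geq 0$.}
\end{equation}

\section{Entropy contraction for kernels that read a random set}
\label{sec:read}

Let $K$ be a transition kernel from $\Sigma^{\ZZ^d}$ to a finite set.  Let $\omega$ be a random
variable with finitely many values, and $R=R(\omega)$ a finite set of sites.  We say that $K$
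\emph{reads only} $R$ if it is a mixture $K=\EE[K_\omega]$ of kernels such that
$K_\omega(x,\cdot)$ depends on $x$ only through $x_{R(\omega)}$.

\begin{lemma}[Shearer's inequality for kernels]
\label{lem:read}
Let $A\subseteq B$ be finite sets of sites, and let $K$ read only $R\subseteq B$.  Suppose that
$\PP(i\in R)\leq a$ for $i\in A$, and $\PP(i\in R)\leq b$ for $i\in B\setminus A$.  Then, for
every $\mu$,
\[
    D(\mu K\relto\lambda K) \leq a\,D_A(\mu)+b\,\big(D_B(\mu)-D_A(\mu)\big) \;.
\]
\end{lemma}

\begin{proof}
Let $X\sim\mu$ be independent of $\omega$.  Order the sites of $B$ so that those of $A$ come
first, and set
\[
    h_i \isdef -\EE\log q(X_i)-H\big(X_i\mid X_j: j\in B,\ j<i\big) \;.
\]
For $S\subseteq B$, identity~\eqref{eq:entropy} and the chain rule give
\[
    D_S(\mu)
    = \sum_{i\in S}\Big(-\EE\log q(X_i)-H\big(X_i\mid X_j: j\in S,\ j<i\big)\Big)
    \leq \sum_{i\in S}h_i \;,
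\]
with equality for $S=A$ and for $S=B$.  Taking $S=\{i\}$ shows that $h_i\geq 0$.

The output of $K$ can be sampled from the pair $(\omega,X_R)$ alone.  The relative entropy
between the laws of this pair for $X\sim\mu$ and for $X\sim\lambda$ is $\EE[D_R(\mu)]$, because
$\omega$ is independent of $X$ and has the same law in both cases.  By data processing,
\[
    D(\mu K\relto\lambda K) \leq \EE[D_R(\mu)]
    \leq \sum_{i\in B}\PP(i\in R)\,h_i
    \leq a\sum_{i\in A}h_i+b\sum_{i\in B\setminus A}h_i \;.
\]
The last two sums equal $D_A(\mu)$ and $D_B(\mu)-D_A(\mu)$.
\end{proof}

\section{PCA with stationary Bernoulli measures}
\label{sec:PCA}

\begin{proposition}[Entropy after one step]
\label{prop:PCA}
For every $\mu$ and $J$, we have $D_J(\mu\Phi)\leq(1-\kappa^\rho)\,D_{N(J)}(\mu)$.
\end{proposition}

\begin{proof}
Let $K(x,\cdot)$ be the marginal of $\Phi(x,\cdot)$ on $J$, so that $\mu K=(\mu\Phi)_J$ and
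$\lambda K=\lambda_J$.  Toss the coins of the sites in $J$.  If $T$ is the set of tails, then
$K$ reads only $N(T)$.  A site lies in at most $\rho$ neighbourhoods, so it is left unread with
probability at least $\kappa^\rho$.  Apply Lemma~\ref{lem:read} with $A=B=N(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PCA}]
By Pinsker's inequality, $t$ applications of Proposition~\ref{prop:PCA}, and~\eqref{eq:volume},
\[
    2\norm[\big]{(\mu\Phi^t)_J-\lambda_J}_\TV^2
    \leq (1-\kappa^\rho)^t\,D_{N^t(J)}(\mu)
    \leq c\abs{J}(2rt+1)^d(1-\kappa^\rho)^t \;.
\]
This gives~\eqref{eq:main} for any $0<\beta<-\frac12\log(1-\kappa^\rho)$ and a suitable~$\alpha$.
\end{proof}

\begin{remark}[The value of $\beta$]
The theorem asks only for some $\beta>0$, but the proof in~\cite{MT2026} gives the better factor
$1-\kappa$ in place of $1-\kappa^\rho$.  One can recover it by reinstating the step we have
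avoided.  If $\Psi$ is the PCA with rule $\psi$, then
\[
    (\mu\Phi)_J=\sum_{T\subseteq J}(1-\kappa)^{\abs{T}}\kappa^{\abs{J\setminus T}}\,
    (\mu\Psi)_T\otimes\lambda_{J\setminus T} \;.
\]
Taking $\mu=\lambda$, induction on $\abs{J}$ gives $\lambda\Psi=\lambda$.  Lemma~\ref{lem:read},
applied to $\mu\Psi$ with $R=T$, and data processing then yield
$D_J(\mu\Phi)\leq(1-\kappa)D_J(\mu\Psi)\leq(1-\kappa)D_{N(J)}(\mu)$.
\end{remark}

\section{IPS with stationary Bernoulli measures}
\label{sec:IPS}

Given $\mu$, we follow the trajectory $\nu_t\isdef\frac12(\mu\Phi^t+\lambda)$ started from
$\frac12(\mu+\lambda)$.  This only halves the total variation distance to $\lambda$, and it keeps
the marginals strictly positive, so that $D_J(\nu_t)$ is differentiable in~$t$.

\begin{proposition}[Change in entropy]
\label{prop:IPS}
For every $J$ and $t\geq 0$,
\[
    \frac{\dd}{\dd t}D_J(\nu_t) \leq
    -\kappa\,D_J(\nu_t)+\rho\,\big(D_{N(J)}(\nu_t)-D_J(\nu_t)\big) \;.
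\]
\end{proposition}

\begin{proof}
By~\eqref{eq:forward}, the marginal $(\nu_t)_J$ has velocity
$\abs{J}\big(\nu_tU_J-(\nu_t)_J\big)$.  The convex function $D(\cdot\relto\lambda_J)$ lies above
its tangent at $(\nu_t)_J$, hence
\[
    \frac{\dd}{\dd t}D_J(\nu_t) \leq
    \abs{J}\Big(D(\nu_tU_J\relto\lambda_J)-D_J(\nu_t)\Big) \;.
\]
To sample from $U_J$, choose $k\in J$ uniformly and toss its coin.  On heads we read only
$J\setminus\{k\}$, and on tails only $J\cup(k+N)$.  A site of $J$ is thus read with probability
$1-\kappa/\abs{J}$, and a site of $N(J)\setminus J$ with probability at most $\rho/\abs{J}$.
Since $\lambda U_J=\lambda_J$, Lemma~\ref{lem:read} with $A=J$ and $B=N(J)$ gives
\[
    D(\nu_tU_J\relto\lambda_J) \leq
    \Big(1-\frac{\kappa}{\abs{J}}\Big)D_J(\nu_t)
    +\frac{\rho}{\abs{J}}\big(D_{N(J)}(\nu_t)-D_J(\nu_t)\big) \;.
\]
Substituting this into the previous inequality proves the claim.
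\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IPS}]
Fix $0<\gamma<\kappa$, and let $z\isdef\rho/(\rho+\kappa-\gamma)<1$ and
$u_m(t)\isdef D_{N^m(J)}(\nu_t)$.  Proposition~\ref{prop:IPS} for the set $N^m(J)$, multiplied
by $z^m$, becomes
\[
    z^m(\dot{u}_m+\gamma u_m) \leq \rho\,\big(z^m u_{m+1}-z^{m-1}u_m\big) \;.
\]
The right-hand side telescopes.  Thus $V_M\isdef\sum_{m=0}^M z^m u_m$ satisfies
\[
    \dot{V}_M+\gamma V_M \leq \rho z^M u_{M+1} \leq \delta_M \;,
\]
where, by~\eqref{eq:volume}, we can take $\delta_M\isdef\rho c\abs{J}z^M(2r(M+1)+1)^d$.
Integrating, we obtain $u_0(t)\leq V_M(t)\leq\ee^{-\gamma t}V_M(0)+\delta_M/\gamma$.
As $M\to\infty$, we have $\delta_M\to 0$, and a second use of~\eqref{eq:volume} gives
\[
    D_J(\nu_t) \leq C\abs{J}\,\ee^{-\gamma t} \;,
    \qquad\text{where } C\isdef c\sum_{m\geq 0}z^m(2rm+1)^d<\infty \;.
\]
Finally, by Pinsker's inequality,
\[
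    \norm[\big]{(\mu\Phi^t)_J-\lambda_J}_\TV
    = 2\norm[\big]{(\nu_t)_J-\lambda_J}_\TV
    \leq \sqrt{2C}\,\ee^{-\gamma t/2}\abs{J}^{1/2} \;.
\]
This is~\eqref{eq:main} for any $0<\beta<\kappa/2$, the same range as in~\cite{MT2026}.
\end{proof}

\begin{remark}[Single-site updates]
The proof of~\cite[Lemma~5.5]{MT2026} applies data processing to each single-site update with
$\lambda$ as the reference measure on both sides.  As written, this requires each such update to
preserve $\lambda$, which stationarity does not imply (see~\cite[Example~6.5]{MT2026}).  The step
can be repaired by updating both measures and using joint convexity.  The issue does not arise
here, because Lemma~\ref{lem:read} assumes no invariance of the kernels $K_\omega$.
\end{remark}

\begin{remark}[Weaker hypotheses]
The proofs of the two theorems never use that the symbol written on heads has distribution $q$.
Provided that $q$ is strictly positive, it is therefore enough that some symbol $b$ satisfies
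$\min_u\varphi(u,b)>0$.  The lattice enters only through the bound $\rho$ on the number of
neighbourhoods containing a site, and through the sub-exponential growth in~\eqref{eq:volume}.
Both proofs thus apply on any finitely generated group of sub-exponential growth.  For PCA, this
was noted in~\cite[Remark~4.7]{MT2026}.
\end{remark}

\end{document}
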